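\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{The error term in Gol'dberg's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that if $f$ is transcendental and meromorphic in the plane and $k\ge2$, then
$(k-1)\overline N(r,f)\le N(r,1/f^{(k)})+O(\log (rT(r,f)))$ outside a set of arbitrarily small upper logarithmic density.
An example with simple poles shows that this is best possible: no exceptional set of logarithmic density zero will do.
MSC: 30D35.
\end{abstract}

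\section{Introduction}

For an integer $k\ge2$ and a transcendental meromorphic function $f$ in the plane write, in the notation of \cite{Hay},
$$D(r)=(k-1)\overline N(r,f)-N(r,1/f^{(k)}).$$
The conjectures of Gol'dberg and Mues (see \cite{EL}) were settled by the following theorem of Yamanoi.

\begin{thm}[\cite{Y}]\label{thmY}
As $r\to\infty$ outside a set of logarithmic density zero, $D(r)\le o(T(r,f))$.
\end{thm}

This says nothing when the distinct poles are sparse compared with $T(r,f)$. Yet Langley \cite{La1} showed that if $f$ has finite order and $f^{(k)}$ has finitely many zeros, then $f$ has finitely many poles. The same is known for finite lower order under a polynomial bound on the multiplicities of the poles: see \cite{La2}, where it is pointed out that the error term prevents a direct deduction from Theorem \ref{thmY}. The error which Nevanlinna theory suggests is $O(\log(rT(r,f)))$. The method of Frank and Weissenborn \cite{FW} achieves this when the poles are simple, at the cost of a factor $1+\varepsilon$ before $N(r,1/f^{(k)})$. The next two theorems determine the true error.

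\begin{thm}\label{thm1}
For $k\ge2$ and $\eta>0$ there exists $C(k,\eta)$ such that every transcendental meromorphic function $f$ in the plane satisfies
$$(k-1)\overline N(r,f)\le N(r,1/f^{(k)})+C(k,\eta)\log(rT(r,f))$$
outside a set of upper logarithmic density at most $\eta$.
\end{thm}

\begin{thm}\label{thm2}
For each $k\ge2$ there is a transcendental meromorphic function $f$, with no zeros and only simple poles, such that for every $C$ the set where $D(r)>C\log(rT(r,f))$ has positive lower logarithmic density.
\end{thm}

Thus Gol'dberg's inequality holds with Nevanlinna's error term, but not with that error term and Nevanlinna's exceptional set.

Theorem \ref{thm1} implies Theorem \ref{thmY}. It also implies Langley's results just quoted, in quantitative form: \emph{if $f$ has lower order $\lambda_0<\infty$ and $f^{(k)}$ has $n<\infty$ zeros, then $f$ has at most $n/(k-1)+C_k(1+\lambda_0)$ distinct poles.} To see this take $\eta=1/4$, a large $R$ with $T(R,f)\le R^{1+\lambda_0}$, and a non-exceptional $r\in[\sqrt R,R]$. The usual deduction of Mues' conjecture gives
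$\sum_j m(r,1/(f'-a_j))\le T(r,f')+O(\log(rT(r,f)))$
for finitely many distinct $a_j\in\C$, with an exceptional set as in Theorem \ref{thm1}.

Theorem \ref{thm1} will follow from a local result. Put
$$D[\varphi]=(k-1)\sum_a\varphi(a)-\sum_b\varphi(b),$$
where $a$ runs over the distinct poles of $f$, and $b$ over the zeros of $f^{(k)}$ with multiplicity. Given $R\ge16$ and $T\ge R^3$, call a compactly supported function $\varphi$ \emph{admissible} if $0\le\varphi\le\log R$, $|\nabla\varphi|\le T$, and $\Delta\varphi$ is a measure of total variation at most $1$, whose variation on any disc of radius $t$ is at most $Tt$.

\begin{thm}\label{thm3}
Let $f$ be meromorphic in $|z|<R^3$. Suppose that $f^{(k)}$ has at most $T$ zeros and poles there, counting multiplicity, and that the area integral of $\log^+|f|+|\log|f^{(k)}||$ is at most $T$. Then, for all small $\varepsilon>0$ and all admissible $\varphi$ supported in $|z|\le R$,
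$$D[\varphi]\le C(k,\varepsilon)\log T-\varepsilon D[\varphi^*].$$
Here $\varphi^*$ is a radial admissible function, depending only on $R$, which is constant on $|z|\le R$ and vanishes on $|z|\ge R^2$.
\end{thm}

As in \cite{Y}, $f$ will be approximated by many polynomials $L_j$ of degree less than $k$. The functions $f'-L_j'$ have poles of order $k-1$ less than those of $f^{(k)}$, and will be patched together. This causes a loss at zeros of the differences $L_i-L_j$. The main point is that for $q$ polynomials the total loss is only $O(q)$, because a planar graph has few edges. Theorem \ref{thmY} is not used. For a recent estimate of the error in the related height inequality over function fields, see \cite{LZZ}.

\section{Lemmas needed for Theorem \ref{thm3}}

Discs and circles are written $B(z,r)$ and $S(z,r)$. Constants $C$, and those implicit in $\asymp$, depend only on $k$ and on any subscripts shown. Polynomials named $L$ or $P$ have degree less than $k$, and $\|P\|_{z,\rho}$ is the supremum of $|P|$ on $B(z,\rho)$. Thus $\rho\|P'\|_{z,\rho}\le k\|P\|_{z,\rho}$, and $\|P\|_{z,t\rho}\le t^k\|P\|_{z,\rho}$ for $t\ge1$. Also $\|P\|_{z,\rho}\le2^k|P(z)|$ if $P$ has no zeros in $B(z,\rho)$.

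The first lemma contains the classical estimates of Beurling and Carleman \cite[Chapter III]{Ts}.

\begin{lem}\label{beur}
Let $r_1<r_2$. For an open set $W$ let $\omega(W)$ be the largest harmonic measure of one of the circles $S(c,r_i)$, with respect to $W$ less that circle, at a point of the other.\\
(a) If $E$ is the set of $t\in[r_1,r_2]$ with $S(c,t)\not\subseteq W$, then $\omega(W)\le C\exp(-\frac12\int_Edt/t)$.\\
(b) If $q\ge2$ disjoint open sets all have $\omega(W)\ge\varepsilon$, then $q\log(r_2/r_1)\le C\log(2/\varepsilon)$.
\end{lem}

For a finite non-empty set $Z$ put $d(z)=\dist(z,Z)$. A \emph{ring} is a set $2^m\le|z-c|<2^{m+1}$, and $2^m$ is its radius.

\begin{lem}\label{thin}
There are at most $2|Z|$ disjoint annuli, each a union of consecutive rings about some $c\in Z$ on which $d(z)\ge|z-c|/2$, such that the rest of $\C\setminus Z$ is covered by $C|Z|$ Whitney squares of $\C\setminus Z$.
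\end{lem}
\pf The sets $Y\subseteq Z$ with $\dist(Y,Z\setminus Y)>100\operatorname{diam}Y$ are nested or disjoint, so there are at most $2|Z|$. For each take $c\in Y$ and the rings lying in $4\operatorname{diam}Y<|z-c|<\dist(Y,Z\setminus Y)/4$. Elsewhere the hyperbolic density of $\C\setminus Z$ is at least $1/(Cd)$, by the estimate of Beardon and Pommerenke \cite{BP}. The total hyperbolic area is $2\pi(|Z|-1)$. (The case $|Z|=1$ is trivial.)\eop

\begin{lem}\label{path}
Let $T\ge2$, and let $Z$ and the open set $W$ lie in $B(0,T)$. Let $B,B'$ be closed discs of radius $\rho\ge1/T$ whose concentric enlargements $3B,3B'$ lie in $W$. Suppose that the equilibrium potential of $B$ in $W$, equal to $1$ on $B$, is at least $1/T$ on $B'$. Then any points of $2B$ and $2B'$ at which $d\ge1/T$ can be joined in $W$ by a curve with $\int|dz|/d\le C(|Z|+\log T)$.
\end{lem}
\pf Two points of $3B$ at which $d\ge1/T'$, where $T'\ge T$, may be joined by two segments through a point of $B$. Averaging over that point, and integrating over dyadic annuli about the endpoints, gives a curve with $\int|dz|/d\le C(|Z|+\log T')$. It may therefore be assumed that $2B\cap 2B'=\emptyset$. It then suffices to join $\frac32B$ to $\frac32B'$, since a curve doing so with $\int|dz|/d\le M$ contains points of $2B$ and $2B'$ at which $d\ge\rho/(2M)$.

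Call a ring from Lemma \ref{thin}, of radius $r$ and centre $c$, special if $r\ge\rho/10$ and $B(c,4r)$ meets $B\cup B'$. At most $C\log T$ special rings meet $W$. In each annulus take the outermost non-special ring, if any, which contains a circle $S(c,t)\subseteq W$, and add $B(c,t)$ to $W$. Call the result $W'$. Let $\varrho$ be the distance from $B$ within $W'$, in the metric which vanishes on the added discs and is $|dz|/d$ elsewhere.

Regard the squares and rings as cells with rows and columns, the rows of a ring being circles. Call a point of a cell wide if its row, and some column of the cell, lie in $W'$. Poincar\'e's inequality on rows or columns gives
\begin{equation}\label{hardy}
\int_{\text{not wide}}F^2d^{-2}\le C\int|\nabla F|^2,\qquad F\in H^1_0(W').
\end{equation}
On the wide points of one cell $\varrho$ varies by at most $C$. Hence the values of $\varrho$ at wide points outside the added discs lie in a union $I$ of intervals of total length at most $C(|Z|+\log T)$.

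Let $\varrho_1=\inf_{B'}\varrho$, and let $\chi$ be $\varepsilon$ times the measure of $[0,\min(\varrho,\varrho_1)]\setminus I$. The equilibrium potential $\omega$ of $B$ in $W'$ satisfies Agmon's identity \cite{Ag}
$$\int|\nabla(e^\chi\omega)|^2=\int e^{2\chi}\omega^2|\nabla\chi|^2+\int|\nabla\omega|^2 .$$
For a small absolute $\varepsilon$, (\ref{hardy}) shows that the left side is at most $C$. Thus $\int e^{2\chi}\omega^2\le CT^2$, so that $\chi\le C\log T$ on $B'$ and $\varrho_1\le C(|Z|+\log T)$. Take a nearly shortest curve and divert it, at most once each, round the maximal added discs. This adds at most $C|Z|$ to its length.\eop

\section{Patching together polynomial approximations}\label{patch}

Let $R\ge16$, and let $f$ be meromorphic near the closed square $Q$ of centre $0$ and side $8R^2$. Take polynomials $L_1,\dots,L_q$, and put $L_0=0$ and $y_j=f-L_j$. Let $x_1,\dots,x_q$ be distinct points, called \emph{sources}, and let $0<\rho_0\le1$. Assume that the discs $B(x_j,10\rho_0)$ lie in $B(0,R^2)$ and contain no zero of any $L_i-L_l\not\equiv0$. Assume finally that $N$ exceeds a suitable constant, and that
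$$|y_j|+|y_j'|\le e^{t_j}\le e^{N/2}\ \text{ on }B(x_j,\rho_0),\qquad \|L_j\|_{0,100R^2}\le e^{N/2}.$$

\begin{prop}\label{prop}
There exist a set $Z\subseteq Q$ with $1\le|Z|\le Cq$, and a function $w=w_0+p$ on $B(0,R^2)$, with the following properties.\\
(i) If the poles $a$ of $f$ have multiplicities $m_a$, then
$$\Delta w=\mu-\nu-2\pi\sum_a(m_a+1)\delta_a+\dv X,$$
where $\mu$ and $\nu$ are positive measures, $\nu$ has mass at most $Cq$, and $|X|\le C/d$.\\
(ii) $C^{-1}\min_{0\le j\le q}|y_j'|\le e^{w_0}\le C(|f'|+e^N/d)$.\\
(iii) If a curve $\gamma$ in $B(0,R^2)$ joins $B(x_j,\rho_0)$ to $z$, then
$$e^{w_0(z)}\le C|y_j'(z)|+\frac C{d(z)}\exp\Big(C\int_\gamma\frac{|d\zeta|}{d}\Big)\Big(e^{t_j}+\int_\gamma|dy_j|\Big).$$
(iv) If $T'\ge R+q$, and $m$ is a measure of mass at most $1$ with $m(B(z,t))\le T't$ for all discs, then $\int|p|\,dm\le C\log T'$.
\end{prop}

The proof occupies this section and the next. Take a square grid of mesh $h$ in $Q$, move the sources to the nearest vertices, and discard the vertices where $|f|>10e^N$. The mesh is chosen last. The functions $\psi$ and $\delta$ below lie between positive bounds independent of $h$, so errors of discretisation can be absorbed into the constants. Sums along grid paths will be written as integrals.

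Each vertex will receive a \emph{label} $j(z)$ and a \emph{level} $U(z)=\log\psi(z)$, in order of increasing level, by a version of Dijkstra's algorithm. The source $x_j$ is offered label $j$ and level $t_j$. A vertex $z$ with label $j$ offers each neighbour $z'$ that label and the level
\begin{equation}\label{offer}
\log\Big(\psi(z)\Big(1+\frac{Kh}{\delta_n(z)}\Big)+|y_j(z')-y_j(z)|\Big),\qquad n=\lfloor U(z)\rfloor,\quad K=100k .
\end{equation}
At each step the lowest offer to an unlabelled vertex is accepted, and the vertex which made it, if any, becomes the \emph{parent}. Thus $|y_{j(z)}(z)|\le\psi(z)$. When no offer below $N$ remains, all other vertices get label $0$ and level $N$.

It remains to define $\delta_n$. This uses only the set $\Omega_n=\{U<n\}$ and its labels, which are known by the time $\delta_n$ is needed.

\begin{defn}
A \emph{witness} of round $n$ consists of a vertex $z$, a number $\rho$ and labels $i,j$ such that:\\
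(a) for $l=i,j$ there is a path to $z$ outside $\Omega_n$, of length at most $\rho$ and with $\int|dy_l|\le e^{n+4}$, which starts next to a vertex of $\Omega_n$ labelled $l$;\\
(b) $L_i-L_j$ has a zero in $\overline{B(z,\rho)}$, and $\|L_i-L_j\|_{z,\rho}\ge e^n$.\\
Let $\delta_n(\zeta)$ be the minimum of $\rho+|\zeta-z|$ over all witnesses of rounds at most $n$ and all pairs $(z,\rho)=(x_j,\rho_0)$.
\end{defn}

The functions $\delta_n$ and $\delta=\min_n\delta_n$ are $1$-Lipschitz. Put
$$\lambda=1/\delta,\qquad \tau(z)=\lambda(z)+|y'_{j(z)}(z)|/\psi(z),$$
and give an edge $zz'$ the $\tau$-length $h\max(\tau(z),\tau(z'))$. Then $\log\delta$ is $C$-Lipschitz for the $\tau$-distance, and by (\ref{offer}) so is $U$.

\begin{lem}\label{near}
There is a constant $c_0>0$ such that if a path $\gamma$ has $\tau$-length at most $c_0$, and $n=\lfloor\min_\gamma U\rfloor$, then
$\|L_{j(z)}-L_{j(z')}\|_{z,\delta_n(z)}\le C\psi(z)$ for $z,z'\in\gamma$.
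\end{lem}
\pf It may be assumed that $U\le n+2<N$ on $\gamma$. Fix $z$, with label $i$, and use induction along $\gamma$. Let the next vertex $z'$ have label $j$. At the preceding vertices $|y_i'|\le C\psi\tau$, so that $\int_z^{z'}|dy_i|\le e^n$ if $c_0$ is small. Hence $|(L_i-L_j)(z')|\le e^{n+3}$.

Follow the ancestors of $z$, and those of $z'$, back for as long as they stay outside $\Omega_n$. By (\ref{offer}), each of these paths has length at most $\delta_n(z')/10$, and $y_i$ or $y_j$ respectively has variation at most $e^{n+2}$ on it. Put $\rho=\delta_n(z')/2$. If either path begins at a source then $\rho\le\rho_0$, and (b) fails. Otherwise (a) holds, and (b) must fail because $\rho<\delta_n(z')$. In both cases $\|L_i-L_j\|_{z',\rho}\le2^ke^{n+3}$.\eop

\begin{lem}\label{gron}
Put $\Psi_i(z)=\psi(z)+\|L_{j(z)}-L_i\|_{z,\delta(z)}$. On a path $\gamma$ starting at $z_0$,
$$\Psi_i\le C\exp\Big(C\int_\gamma\lambda|dz|\Big)\Big(\Psi_i(z_0)+\int_\gamma|dy_i|\Big).$$
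\end{lem}
\pf Cut $\gamma$ into pieces of $\tau$-length between $c_0/2$ and $c_0$, the last possibly shorter. By Lemma \ref{near}, $\Psi_i$ changes by a bounded factor on each piece, and increases by at most $C\psi+C\int\lambda\Psi_i|dz|$. On every piece but the last, $\psi\le C\int\psi\tau|dz|\le C\int(|y_i'|+\lambda\Psi_i)|dz|$. Now apply Gronwall's inequality.\eop

\begin{defn}
A \emph{$B$-chord} is a connected set $\gamma$ of vertices, with a point $z\in\gamma$ and an integer $n$, satisfying the following conditions, in which $\rho=\delta(z)$ and $\gamma^+$ consists of $\gamma$ and its neighbours:\\
(a) $U\ge n$ on $\gamma$, and $U\le n+B$ on $\gamma^+$;\\
(b) $\gamma^+\subseteq B(z,B\rho)$, and $\rho/B\le\delta\le\delta_n\le B\rho$ on $\gamma^+$;\\
(c) $\|L_i-L_j\|_{z,\rho}\le Be^n$ for all labels $i,j$ occurring on $\gamma^+$.\\
One of the differences in (c) is \emph{marked}.
\end{defn}

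The next lemma is where planarity enters.

\begin{lem}\label{planar}
Take a family of $B$-chords such that no point lies in more than $B$ of the discs $B(z,\rho/10)$, and let $0<\varepsilon<1$. Then there is a set of at most $C_{B,\varepsilon}q$ polynomials which contains, for each marked difference, some $P$ with $\|L_i-L_j-P\|_{z,\rho}\le\varepsilon e^n$.
\end{lem}
\pf Since $N$ is large, $P=0$ serves if $n+B\ge N$. Let $M$ be a large integer. The remaining chords fall into $C_{B,M}$ classes, in each of which distinct chords have
\begin{equation}\label{sep}
n\equiv\tilde n\pmod M,\qquad |z-\tilde z|+\rho+\tilde\rho\ge M\min(\rho,\tilde\rho).
\end{equation}
Consider one class. Its sets $\gamma^+$ are disjoint, so the at most $q$ which contain a source may be set aside. For each other chord choose $v,v'\in\gamma^+$ which carry the two marked labels and have no ancestors in $\gamma^+$. They have parents, so they do not lie in $\gamma$.

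Suppose that $v$ has an ancestor on another chord $\tilde\gamma$, and put $b=1+|v-\tilde z|/\tilde\rho$. Since $\delta_{\tilde n}(\zeta)\le B\tilde\rho+|\zeta-\tilde z|$, it follows from (\ref{offer}) and (b) that
\begin{equation}\label{grow}
n-\tilde n\ge\tfrac12K\log b-C_B,\qquad \rho\le Bb\tilde\rho .
\end{equation}
If $n=\tilde n$ then $\int|d\zeta|/\delta_n\le B$ along the line of descent, which contradicts (\ref{sep}). Therefore $n\ge\tilde n+M$, and (\ref{grow}) gives, for every $P$,
\begin{equation}\label{decay}
e^{-n}\|P\|_{z,\rho}\le C_Bb^ke^{-n}\|P\|_{\tilde z,\tilde\rho}\le C_Be^{-M/2}e^{-\tilde n}\|P\|_{\tilde z,\tilde\rho}.
\end{equation}
The same applies to $v'$.

Now colour the vertices of level less than $N$. Each chord takes the colour of its vertex $v$. Every other vertex takes the colour of its parent, or its own label if it has no parent. By induction on $n$ this is well defined, and each of the at most $q$ colour classes is connected. The same induction shows that if $v$ or $v'$ has label $i$ and colour $l$, then $\|L_i-L_l\|_{z,\rho}\le\varepsilon e^n/2$. Indeed $i=l$ unless there is an ancestor on a chord. At the nearest such ancestor $\|L_i-L_l\|_{\tilde z,\tilde\rho}\le(B+1)e^{\tilde n}$, and (\ref{decay}) applies.

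Finally, the colours of $v$ and $v'$ are equal or belong to adjacent classes, because $v'$ is next to $\gamma$. Contracting the classes gives a planar graph, so at most $3q$ pairs of classes are adjacent.\eop

\begin{lem}\label{setZ}
There is a set $Z\subseteq Q$ with $|Z|\le Cq$ and $d\le20\delta$.
\end{lem}
\pf Go through the pairs $(z,\rho)$ defining $\delta$ in order of increasing $\rho$, selecting one whenever $B(z,10\rho)$ misses the discs already selected. The set $Z$ of selected centres has a point within $20\rho$ of $z$ for every pair, so $d\le20\delta$. For a selected pair $\delta\ge\rho/10$ on $B(z,2\rho)$, since otherwise an earlier selected centre would lie in $B(z,5\rho)$. By Lemma \ref{gron}, the two paths of a selected witness therefore form a $C$-chord. Mark $L_i-L_j$ and apply Lemma \ref{planar} with $\varepsilon$ small. The approximating polynomial is not identically zero and has a zero in $B(z,2\rho)$, so it serves fewer than $k$ selected witnesses.\eop

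\section{Proof of Proposition \ref{prop}}

Direct patching would give (i) with $\nu=C\lambda^2$. This has too much mass on long annuli, where more care is needed.

Take the annuli of Lemma \ref{thin}, retaining only those rings which lie in $Q$ and have radius at least $\delta(c)$. On these $\delta\asymp r=|z-c|$, and the integral of $\lambda^2$ over the rest of $B(0,R^2)$ is at most $Cq$.

Let $\Lambda$ be a large constant, to be fixed in Lemma \ref{run}. Until then $C$ does not depend on $\Lambda$. Put $\varepsilon=e^{-\Lambda}$, and choose $M\asymp1/\varepsilon$ so that a path of $\tau$-length $3/\varepsilon$ meets fewer than $M$ rings of an annulus. Write $p_m(P)=r^m|P^{(m)}(c)|/m!$. For $0\le m<k$, let $S_m$ be the set of vertices $z$ of the annuli, at least $M$ rings from either end, such that $p_m(L_i-L_j)\ge\varepsilon\psi(z)$ for two labels $i,j$ occurring within $\tau$-distance $c_0/2$ of $z$. Call a ring \emph{bad} if it contains a point of some $S_m$ with $m\ge1$ which lies within $\tau$-distance $2/\varepsilon$ of some $S_{m'}$ with $m'\ne m$.

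\begin{lem}\label{bad}
There are at most $C_\varepsilon q$ bad rings.
\end{lem}
\pf In this proof constants may depend on $\varepsilon$. Choose such a point $z$ in each bad ring. A path through $z$ of $\tau$-length at most $c_0$ carries the labels $i,j$; let $n$ be as in Lemma \ref{near}. As $m\ge1$, that lemma forces $\delta_n(z)\le Cr$, so the path is a $C$-chord. Extend it to a connected set $\gamma$, of $\tau$-length at most $3/\varepsilon$, which also carries the two labels for $m'$. Put $n'=\lfloor\min_\gamma U\rfloor\ge n-C$, and let $C'$ be large.

Consider first the rings with $\delta_{n'}(z)>C'r$. Lemma \ref{planar}, applied to the short paths, assigns to each one of $Cq$ polynomials $P$, with $\|P\|_{z,r}\asymp p_m(P)\asymp\psi(z)$. Thus $P$ has a zero within $Cr$ of $z$. If two of these rings, with $r_1\le r_2$, have the same $P$ and the same zero, then $\psi(z_1)\le C(r_1/r_2)\psi(z_2)$. If $r_1/r_2$ were small this would give $n_1\le n_2'$, and so
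$$\delta_{n_2'}(z_2)\le\delta_{n_1}(z_1)+|z_1-z_2|\le Cr_2,$$
which is false for large $C'$. Hence each $P$ serves boundedly many rings.

For the other bad rings $\gamma$ is a $C$-chord. Among its four labels are two whose difference has both $p_m$ and $p_{m'}$ comparable to $\psi(z)$. Indeed, if $i,j$ will not do, then one of the other labels differs substantially from both in the coefficient of order $m'$, and from at least one in that of order $m$. Mark this difference. The polynomial given by Lemma \ref{planar} has two coefficients comparable to its norm, and so a zero $b$ with $|b-c|\asymp r$. Apart from $C$ rings at the ends of each annulus, this places $b$ in the same annulus, within $C$ rings of $z$. The bound follows since the annuli are disjoint.\eop

Call a ring \emph{good} if it is at least $3M$ rings from the bad rings and from the ends of its annulus. The good rings form $C_\varepsilon q$ runs of consecutive rings, and the rest of $B(0,R^2)$ has $\int\lambda^2\le C_\varepsilon q$. Choose $\kappa(z)\in[\varepsilon,1]$, with $|\nabla\log\kappa|\le\lambda$, which equals $\varepsilon$ on good rings, and equals $1$ outside the annuli and within $2M$ rings of a bad ring or an end. Put
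$$\alpha(z)=\sum_mm\,(1-\varepsilon\dist_\tau(z,S_m))^+,\qquad s_j=y_j'-\frac{\alpha\,y_j}{z-c},\qquad \sigma=\lambda\psi,$$
with $s_j=y_j'$ outside the annuli. For labels $i,j$ occurring within $\tau$-distance $c_0/2$ of $z$, difference quotients at $z$ satisfy
\begin{equation}\label{sij}
|s_i-s_j|\le C\kappa\sigma,\qquad |\nabla(s_i-s_j)|+|\bar\partial s_j|\le C\kappa\sigma\tau .
\end{equation}
Where $\kappa=1$ this follows from Lemma \ref{near}, since $|\nabla\alpha|\le C\varepsilon\tau$, and $|y_j|\le C\psi$ near the support of $\alpha$. Where $\kappa<1$, note in addition that either $z$ lies in no $S_m$, or it lies in exactly one and $\alpha(z)=m$. The operator $d/dz-m/(z-c)$ then annihilates the only term of $L_i-L_j$ which can exceed $\varepsilon\psi$.

Following McShane's extension formula, define
$$\operatorname{Re}s(z)=\min\{\operatorname{Re}s_{j(\zeta)}(z)+C'\kappa(z)\sigma(z)\dist_\tau(z,\zeta):\ \dist_\tau(z,\zeta)\le c_0/2\},$$
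and define $\operatorname{Im}s$ likewise. For a large constant $C'$ the minimum occurs within distance $c_0/4$, and so (\ref{sij}) holds with $s$ in place of $s_i$. Where $|f|\ge5e^N$ this gives $s=f'$, and $\sigma=e^N\lambda$. Interpolate $s$ and $\log\sigma$ linearly on triangles, passing to these two formulas as $|f|$ goes from $6e^N$ to $7e^N$. The resulting functions are locally Lipschitz off the poles, and $|s|+\sigma\asymp|y'_{j(z)}|+\sigma$, while
\begin{equation}\label{dbar}
|\nabla\log\sigma|\le C\lambda(1+|s|/\sigma),\qquad |\bar\partial s|\le C\kappa\lambda(|s|+\sigma).
\end{equation}

Let $\Theta$ be smooth and convex, with $\Theta''\le C$, such that $\Theta(v)=v$ for $v\ge-\Lambda$ and $\Theta$ is constant for $v\le-\Lambda-1$. Put
$$v=\log|s/\sigma|,\qquad w_0=\log\sigma+\Theta(v)=\log(|y'_{j(z)}|+\lambda\psi)+O(\Lambda).$$
Then (ii) holds. So does (iii), by Lemma \ref{gron}, because $\Psi_j(x_j)\le Ce^{t_j}$ and $\delta\ge\rho_0$ on $B(x_j,\rho_0)$. (If $\int_\gamma|dy_j|\ge e^N$ then (iii) is trivial; otherwise $\gamma$ avoids the discarded vertices.)

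Write $\nabla\log|s|=J+Y$, where $J=(\partial_y\arg s,-\partial_x\arg s)$ and $|Y|=2|\bar\partial s/s|$. The field $J$ has no divergence away from the zeros and poles of $s$. Hence $\nabla w_0=\Theta'(v)J+X$ and
\begin{equation}\label{lap}
\Delta w_0=\mu_0-2\pi\sum(m_a+1)\delta_a+\dv X,
\end{equation}
where
$$X=\Theta'(v)Y+(1-\Theta'(v))\nabla\log\sigma,\qquad \mu_0=\Theta''(v)\,\nabla v\cdot(\nabla v+\nabla\log\sigma-Y).$$
By (\ref{dbar}), $|X|\le C\kappa e^\Lambda\lambda$ and $\mu_0\ge-C(\kappa e^\Lambda\lambda)^2$. Note that $\kappa e^\Lambda=1$ on good rings.

\begin{lem}\label{run}
If $\Lambda$ is large enough, then the integral of $\mu_0$ over any union of consecutive good rings is at least $-C_\Lambda$.
\end{lem}
\pf Let $\mathcal A$ consist of a ring $\mathcal R$ and $l$ rings on each side of it, all good. Put $V=\max(-\Theta(v),0)\le\Lambda+1$. On $\{V>0\}$,
\begin{equation}\label{Veq}
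-\Delta V=\mu_0+\dv X',\qquad X'=X-\nabla\log\sigma,\qquad |X'|\le C\lambda .
\end{equation}
Call a circle about $c$ low if $V>0$ everywhere on it.

Suppose that the radii of the low circles in $\mathcal A$ have logarithmic measure at most $3$. Let $G$ and $G'$ be the Green potentials in $\mathcal A$ of $\mu_0^+$ and of $\dv(X'1_{V>0})$, so that $|G'|\le C_l$. Then $V-G-G'$ is subharmonic on $\{V>0\}$. For a suitable absolute $l$, Lemma \ref{beur}(a) gives $V\le G+C_l+(\Lambda+1)/4$ on $\mathcal R$. But $\mu_0=0$ unless $V\ge\Lambda$, in which case $G\ge\Lambda/2$. Therefore
\begin{equation}\label{pay}
\mu_0^-(\mathcal R)\le\frac C\Lambda\int_{\mathcal R}G\lambda^2\le\frac{C_l}\Lambda\,\mu_0^+(\mathcal A)\le\frac{\mu_0^+(\mathcal A)}{2l+1}.
\end{equation}
The conclusion of (\ref{pay}) also holds if $\mu_0^+(\mathcal A)\ge\Lambda$.

In the remaining case test (\ref{Veq}) against $\chi^2V$, where $\chi$ is a cutoff equal to $1$ off the two end rings. This gives $\int\chi^2|\nabla V|^2\le C_\Lambda$. On low circles $|\Theta'(v)J|\le|\nabla V|+C\lambda$. Hence $\mathcal A$ contains a circle through which the flux of $\Theta'(v)J$ has modulus at most $C_\Lambda$.

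Between two such circles the integral of $\mu_0$ is at least $-2C_\Lambda$, by (\ref{lap}). In the given union, (\ref{pay}) holds for all but boundedly many of the rings lying before the first or after the last such circle. Summing it completes the proof.\eop

Now fix $\Lambda$. On a run of good rings $\mathcal R_1,\mathcal R_2,\dots$ put $b_0=0$ and $b_n=(b_{n-1}-\mu_0(\mathcal R_n))^+$. Then $b_n\le C$ by Lemma \ref{run}. Choose $0\le\mu'\le\mu_0^+$ with $\mu'(\mathcal R_n)=b_{n-1}-b_n+\mu_0^-(\mathcal R_n)$. The measure $\nu'=\mu'-\mu_0^-$ has bounded variation on each ring, and bounded partial sums over the rings. Let $p$ solve $\Delta p=-\nu'$ in each run, with zero boundary values, and let $p=0$ elsewhere.

In the variable $\log|z-c|$, Green's function of a run is a multiple of Green's function of an interval, plus a remainder which has a logarithmic pole and decays exponentially with the number of rings between its arguments. Summation by parts shows that $\Delta p$ has variation at most $C$ on the boundary of each run, and that
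$$|p(z)|\le C\log\frac{CR^2}{r}+C\int_{B(z,r/4)}\log\frac r{|z-\zeta|}\,d|\nu'|(\zeta).$$
Split the integral at $|z-\zeta|=T'^{-4}$. Since $r\asymp d(z)$, Fubini's theorem gives (iv). On the runs $\mu_0+\Delta p=\mu_0^+-\mu'\ge0$, while elsewhere $\mu_0^-$ has mass at most $Cq$. This proves (i).\eop

\section{The number of polynomials: proof of Theorem \ref{thm3}}

Put $u=\log|f^{(k)}|$ and $\ell=\log R$. Let $A$ be large, depending on $k$ and $\varepsilon$, and assume without loss of generality that $T\ge A$. Constants $C$ will not depend on $A$ or $\varepsilon$.

Let $e(z)$ be the smaller of $1$ and the distance from $z$ to the zeros and poles of $f^{(k)}$. On $B(0,R^3/2)$ the Poisson--Jensen formula gives
$$|u|+\log^+|f^{(l)}|\le T^C\log(2/e(z))\quad(0\le l\le k),\qquad |\nabla u|\le T^C/e(z).$$
It also shows that, if $\log\|L\|_{0,1}\le T^C$, then
\begin{equation}\label{lld}
|f^{(k)}/(f'-L')|\le(T/e_L(z))^C,
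\end{equation}
where $e_L$ is defined in the same way from a set of at most $T^C$ points.

Choose large constants $c_1,c_2,c_3,c_4$ in this order. Call $x$ \emph{regular} if $e(x)\ge T^{-c_1}$. Then $|u-u(x)|\le1$ on $B(x,4\rho_1)$, where $\rho_1=T^{-c_2}$.

A set of $q\le T^{3c_2}$ regular points \emph{generates} a function $w$ as follows. Take the Taylor polynomials $L_j$ of $f$, of degree less than $k$, at these points. Within $\rho_1$ of each point $x$ choose a source at distance at least $T^{-C}$ from the zeros of the non-zero differences. Then apply Proposition \ref{prop}, with $t_j=u(x)+2$ and with $N$ a power of $T$ independent of the $c_i$. By (ii), (iv) and (\ref{lld}), for $m$ as in (iv) and $T'\ge T$,
\begin{equation}\label{lower}
\int(u-w)^+dm\le C\log T' .
\end{equation}
If $T'\le T^C$, then moreover the norm of $w_0-u$ in $L^2(m)$ is at most a power of $T$ independent of the $c_i$. This will allow non-regular points, and points with $d<T^{-c_4}$, to be neglected.

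Put $r_n=R^{2-1/n}$. Insert $r_n<r_n'<r_n''<r_n'''<r_{n+1}$ in geometric progression, and set
$$\varphi_n=\frac1{4\pi}\min\Big(\log^+\frac{r_{n+1}}{|z|},\ \log\frac{r_{n+1}}{r_n'''}\Big),\qquad \varphi^*=3\sum_{n\ge1}4^{-n}\varphi_n,$$
$$q_n=\Big\lceil\frac{A2^n\log T}\ell\Big\rceil,\qquad \theta_n=\sum_{m\ge n}4^{n-m}\big(A^22^m\log T-\varepsilon D[\varphi_m]\big).$$
Only $n\le n_0$ will be used, where $2^{n_0}\asymp T^3\rho_1^{-2}$. In this range $\theta_n\le T^C$.

Suppose that
\begin{equation}\label{theta}
\theta_n\ge A^22^n\log T,
\end{equation}
and put $\xi=\exp(-\theta_n/\sqrt A)$. For regular $x$ with $|x|\le r_n$ define an open set $W_x$ as follows. Start from $\{|z|<r_n'':u(z)<u(x)+\theta_n\}$ and remove the closed discs of radius $\xi$ about the poles. If such a disc is not yet contained in the set, but some concentric circle of radius in $(\xi,\sqrt\xi]$ is, add the interior of that circle. Repeat until this is no longer possible.

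Let $m_x$ be normalised arc length on $S(x,\rho_1)$. Let $G_x$ be its Green potential in $W_x$, extended by $0$, so that $\Delta G_x=2\pi(\omega_x-m_x)$ with $\omega_x$ a probability measure on $\partial W_x$. Then $G_x\le C\log T$, and $V_x=\{G_x>T^{-c_3}\}$ contains $B(x,2\rho_1)$. By the maximum principle every component of $\C\setminus W_x$ has diameter at least $\xi$. Thus $\dist(V_x,\partial W_x)\ge\xi^2$, by Lemma \ref{beur}(a).

Select points $x$ with disjoint $V_x$ for as long as possible, each time taking $u(x)$ within $1$ of the infimum of the available values. Call the resulting set $\mathcal X_n$.

\begin{lem}\label{upper}
Assume (\ref{theta}). Let $w$ be generated by at most $2q_n$ regular points, including those of $\mathcal X_n$. Then every admissible $\varphi$ supported in $|z|\le r_n$ satisfies
\begin{equation}\label{test}
2\pi D[\varphi]+\int\varphi\,d\mu\le C\theta_n .
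\end{equation}
Moreover, for each generating point $x$,
\begin{equation}\label{atx}
w_0\le u(x)+C(q_n+\log T)\quad\text{on }B(x,2\rho_1)\cap\{d\ge T^{-c_4}\}.
\end{equation}
\end{lem}
\pf The estimate (\ref{atx}) follows from (iii) and Lemma \ref{path}, with $W=B(x,4\rho_1)$ and $B=B'$.

Let $z$ be regular, with $|z|\le r_n$ and $d(z)\ge T^{-c_4}$. There exist $x\in\mathcal X_n$ with $u(x)\le u(z)+1$, and a point $\zeta\in V_x\cap V_z$. Let $\omega$ be the equilibrium potential of $\overline{B(x,\rho_1)}$ in $W_x\cup W_z$. Then $\omega\ge G_x/(C\log T)$, so that $\omega\ge T^{-C}$ on $B(\zeta,\xi^2/2)$ by Harnack's inequality. Compare $\omega$ with Green's function of $W_z$ with pole at $\zeta$. This is at most $C\theta_n\le T^C$ outside that disc, and has mean $G_z(\zeta)>T^{-c_3}$ on $S(z,\rho_1)$. It follows that $\omega\ge T^{-C}$ on $B(z,\rho_1)$.

Lemma \ref{path} now gives a curve in $W_x\cup W_z$, from within $\rho_0$ of the source near $x$ to $z$, with $\int|d\zeta|/d\le C\theta_n/A$. On it $d\ge\exp(-C\theta_n/A)$, whereas the radii of the added discs have sum at most $2T\sqrt\xi$, which is far smaller. The curve may therefore be diverted round the union of these discs at negligible cost. It then lies in $\{u<u(z)+\theta_n+1\}$. Repeated integration gives $|y_j'|\le T^Ce^{u(z)+\theta_n}$ on it, and (iii) yields $w_0(z)\le u(z)+2\theta_n$.

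Together with (iv) and (\ref{lower}) this shows that $\int|w-u|\,d|\Delta\varphi|\le C\theta_n$. By (i),
$$\int(w-u)\Delta\varphi=2\pi D[\varphi]+\int\varphi\,d\mu-\int\varphi\,d\nu-\int X\cdot\nabla\varphi .$$
Here $\int\varphi\,d\nu\le C\ell q_n\le C\theta_n$. Also $\int|\nabla\varphi|^2\le\ell$, and the integral of $|X|^2$ over $\{d\ge T^{-c_4}\}$ is at most $Cq_n\log T$. So the last term has modulus at most $C(\ell q_n\log T)^{1/2}+1\le C\theta_n$.\eop

\begin{lem}\label{count}
For $1\le n\le n_0$ the inequality (\ref{theta}) holds, and $|\mathcal X_n|\le q_n$.
\end{lem}
\pf For $n=n_0$ this is clear, since $|D[\varphi_m]|\le T^2$ and the discs $B(x,2\rho_1)$ are disjoint. Assume the lemma for $n+1$. Then $D[\varphi_n]\le C\theta_{n+1}$ by (\ref{test}), and
$$\theta_n=A^22^n\log T-\varepsilon D[\varphi_n]+\theta_{n+1}/4 .$$
For small $\varepsilon$ this gives (\ref{theta}), as well as
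\begin{equation}\label{absorb}
\theta_{n+1}+|D[\varphi_n]|\le C\theta_n/\varepsilon .
\end{equation}

Suppose that $|\mathcal X_n|>q_n$. Lemma \ref{beur}(b), applied to the $V_x$, shows that at most $Cn^2\ell^{-1}\log T\le q_n/2$ of the $x\in\mathcal X_n$ have $G_x>2T^{-c_3}$ somewhere on $S(0,r_n')$. Take a set $\mathcal Y$ of $\lceil q_n/2\rceil$ of the others, and let $w$ be generated by $\mathcal X_{n+1}\cup\mathcal Y$. By (\ref{test}) for $\varphi_n$, and (\ref{absorb}),
\begin{equation}\label{mass}
\mu(B(0,r_n'''))\le\frac{Cn^2\theta_n}{\varepsilon\ell}.
\end{equation}

Let a bar denote the mean over discs of radius $\xi$, and let $x\in\mathcal Y$. Then $\omega_x(S(0,r_n''))\le Cn^2T^{-c_3}$. By Lemma \ref{beur}(a), the removed discs which were not restored have $\omega_x$-measure at most $CT\xi^{1/4}$. On the rest of $\partial W_x$ there is no pole within distance $\xi$, and so $\bar u\ge u\ge u(x)+\theta_n$. Everywhere $\bar u\ge-T^C\theta_n$, with $C$ independent of $c_3$, and $\bar w\ge\bar u-C\theta_n/\sqrt A$ by (\ref{lower}). With (\ref{atx}) and (iv) these estimates give
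$$\int\bar w\,d(\omega_x-m_x)\ge\theta_n/2 .$$

Put $G=\sum_{x\in\mathcal Y}G_x$. Since the $V_x$ are disjoint, $G\le C\log T$, and hence $\int|\nabla G|^2\le Cq_n\log T$. Also $\int|\bar X|^2\le Cq_n\log(1/\xi)\le Cq_n\theta_n$. Testing (i) against $\bar G$ and using (\ref{mass}) therefore yields
$$q_n\theta_n\le\frac{Cn^2\theta_n\log T}{\varepsilon\ell}+Cq_n(\theta_n\log T)^{1/2}\le\frac{Cq_n\theta_n}{\varepsilon A}.$$
This is a contradiction for large $A$.\eop

Now (\ref{test}) with $n=1$ gives $D[\varphi]\le C\theta_1=C(4A^2\log T-\frac43\varepsilon D[\varphi^*])$. After renaming $\varepsilon$, this is Theorem \ref{thm3}.\eop

\section{Completion of the proof of Theorem \ref{thm1}}

Put $\mathcal D(s)=D(e^s)$ and $M(s)=\max_{[0,s]}|\mathcal D|$, and let $\phi(s)=s+\log^+T(e^s,f)+C_f$ with $C_f$ large. The first step is to show that, for every $\varepsilon>0$ and for $0\le t\le s\le t+h$,
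\begin{equation}\label{step}
\mathcal D(s)-\mathcal D(t)\le C_\varepsilon\big(\phi(s+h)+\log^+(1/h)\big)+\varepsilon M(s+h).
\end{equation}
The left side is $D[\varphi]$ for $\varphi=\min(\log^+(e^s/|z|),s-t)$. Note that $2\pi D[\chi]=\int D(|z|)\Delta\chi$ for radial $\chi$.

If $h\ge4\log16$, rescale $e^s$ to $R=e^{h/4}$ and apply Theorem \ref{thm3} to $\varphi/4\pi$. The standard estimates of Nevanlinna theory allow $\log T\le C\phi(s+h)$.

Otherwise rescale $e^{s+h}$ to $1$. A smooth radial partition of unity splits $\varphi$ into a piece supported in a small disc about $0$, to which Theorem \ref{thm3} applies directly, and pieces supported in thin annuli on which $1-|z|\asymp t_m$. Here the $t_m\ge h/C$ decrease geometrically. The $m$th piece is $Ch/t_m$ times the average of the rotations of a function supported in a disc of radius $t_m/C$. This function is admissible when the disc is rescaled to $B(0,16)$. Apply Theorem \ref{thm3} to each rotation, with $R=16$ and $\log T\le C(\phi(s+h)+\log^+(1/h))$. The average of the corresponding functions $\varphi^*$ is radial, and so contributes at most $\varepsilon(M(s+h)+C_f)$. Since $\sum h/t_m\le C$, (\ref{step}) follows on adjusting $\varepsilon$.

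Assume that $\eta<1$, and put $\Phi=C_\varepsilon\phi+\varepsilon M$. Define $s_\nu$ by $\Phi(s_\nu)=2^\nu$, with $s_\nu=0$ if $2^\nu\le\Phi(0)$. Let
$$E=\bigcup_{\nu\ge1}[s_\nu-l_\nu,s_\nu],\qquad l_\nu=2^{-\nu}+\eta\sum_{n\ge1}4^{-n}(s_\nu-s_{\nu-n}).$$
For large $S$, only intervals with $s_\nu\le2S$ meet $[0,S]$. Their total length is at most $1+2\eta S\sum n4^{-n}$, so $E$ has upper density at most $\eta$.

Let $s\notin E$ be large, with $s_{\nu-1}\le s<s_\nu$. Put $h_m=\frac12(4/3)^m(s_\nu-s)$ for $m\ge0$. Given $0\le t_1\le t_2\le s$, cut $[t_1,t_2]$ at the points $s_\nu-2h_m$ and apply (\ref{step}) to the pieces, with $h=h_m$. At most $C(n+\log(1/\eta))$ indices $m$ have $\Phi(s_\nu-h_m)>2^{\nu-n}$, and $\sum\log^+(1/h_m)\le C\nu^2$. Hence
$$\mathcal D(t_2)-\mathcal D(t_1)\le C\log(2/\eta)\,\Phi(s)\le C_\eta\phi(s)+\tfrac12M(s),$$
if $\varepsilon$ is chosen small in terms of $\eta$. Now $M(s)=\pm\mathcal D(t)$ for some $t\le s$. With the plus sign, the choice $(t_1,t_2)=(0,t)$ gives $M(s)\le2C_\eta\phi(s)+2|\mathcal D(0)|$. With the minus sign, $(t_1,t_2)=(t,s)$ gives $\mathcal D(s)\le C_\eta\phi(s)$. In both cases Theorem \ref{thm1} follows.\eop

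\section{Proof of Theorem \ref{thm2}}

The first lemma is a variant of Rudin's example \cite{Ru} of a bounded analytic function whose derivative is not integrable.

\begin{lem}\label{arcs}
Given $A$, there exist a polynomial $h$, with $|h|<1$ on $|z|\le1$ and $|h|<1/5$ on $|z|\le1/4$, and finitely many disjoint compact arcs $\Sigma$ in $1/2<|z|<1$, such that:\\
(a) $\operatorname{Re}h>3/10$ on each $\Sigma$;\\
(b) $\sum_\Sigma(\operatorname{osc}_\Sigma\operatorname{Im}h)\min_\Sigma\log(1/|z|)>A$;\\
(c) the oscillation of $\operatorname{Im}h$ on curves in $B(0,1)$ joining two different arcs has a positive lower bound.
\end{lem}
\pf Let $\varepsilon$ be small and $h_0=z/2$. For $1\le l\le10^{-4}\varepsilon^{-2}$ put $h_l=h_{l-1}+\varepsilon z^{n}g_l$. Here $g_l$ is the Laurent polynomial equal to $1-|h_{l-1}|^2$ on $S(0,1)$, and $n=n_l$ increases very rapidly. Let $h$ be the last $h_l$. The bounds on $|h|$ hold by induction.

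The increments are orthogonal on $S(0,1)$, so $h_{l-1}-h_0$ has mean square at most $10^{-4}$. Hence $\operatorname{Re}h_{l-1}(\omega)\ge0.35$ and $g_l(\omega)\ge1/2$ for at least $n/20$ of the $n$th roots of unity $\omega$. For these, and bounded $\zeta$,
$$h_l(\omega e^{\zeta/n})=h_{l-1}(\omega)+\varepsilon g_l(\omega)e^\zeta+o(1)\quad\text{as }n\to\infty .$$
Let $\Sigma$ correspond to $\zeta\in[-2,-1]+i\pi/2$. Each $l$ contributes at least $\varepsilon/200$ to the sum in (b), and later steps change $h_l$ arbitrarily little on $\Sigma$. This gives (a) and (b).

The arc $\Sigma$ lies in the box $-3<\operatorname{Re}\zeta<0$, $0<\operatorname{Im}\zeta<\pi$. On the three inner sides of this box, $\operatorname{Im}h_l$ is less than its minimum on $\Sigma$. This inequality survives each later step $l'$ if the radial sides are moved to the nearest rays on which $z^{n_{l'}}>0$, because there the increment has imaginary part $o(1)$. The box contains no other arc from step $l$ or earlier, and (c) follows.\eop

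\begin{lem}\label{block}
Given $A$, there exist $1/2<r'<r''<1$ with the following property. Let $Y$ be a polynomial with $Y(0)\ne0$ and $(1/Y)^{(k)}(0)\ne0$. For all large $K$ there is a function $H$, analytic and with only simple zeros in $B(0,1)$, such that $f=1/H$ satisfies
$$D(r)>AK,\qquad T(r,f)<e^K\qquad(r'\le r\le r'').$$
Moreover $H\to Y$ uniformly on $|z|\le1/4$ as $K\to\infty$.
\end{lem}
\pf Apply Lemma \ref{arcs} with a larger constant $A'$. Put $\phi=e^{K(h-1/4)}$ and $b=e^{K/20}$. On each arc choose one point $c_j$ for each multiple of $2\pi$ attained by $K\operatorname{Im}h$. Then $\phi(c_j)>b$. The $c_j$ number $O(K)$, and their mutual distances are at least a constant times $1/K$. For a suitable $r'$,
\begin{equation}\label{many}
\sum_j\log^+(r'/|c_j|)\ge A'K/20 .
\end{equation}
On a component of $\{z\in B(0,1):\operatorname{Re}\phi>b/3\}$ the oscillation of $\operatorname{Im}h$ is at most $\pi/K$, so the $c_j$ lie in distinct components. Let $\chi_j$ vanish off the component containing $c_j$. On that component let it be a fixed smooth function of $\operatorname{Re}\phi/b$, equal to $0$ below $0.4$ and to $1$ above $0.5$.

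Let $\Pi$ be the product of the Weierstrass factors of genus $\lfloor\sqrt K\rfloor$ with zeros at the $c_j$, and put $G=e^{-\phi}/\Pi$. Then $G\to1$ on $|z|\le1/4$, while $\log^+|\Pi|$ and $|\log|\Pi'(c_j)||$ are $o(b)$. The principal part $p_j$ of $YG$ at $c_j$ therefore has residue of modulus at most $e^{-0.9b}$. Where $0<\chi_j<1$ it follows that $|p_j|\le e^{-0.8b}\le|G|$, since $|z-c_j|\ge e^{-K}$ there. The Cauchy transform now solves $\bar\partial\xi=e^\phi\sum p_j\bar\partial\chi_j$ in $B(0,1)$ with $|\xi|\le e^{-0.2b}$. Then
$$H=YG-\sum\chi_jp_j+\xi e^{-\phi}$$
is analytic. Its zeros are simple if a suitable small constant is added to $\xi$. The assertions about convergence and $T(r,f)$ are clear.

At each point either $|H|\le2C_Y|G|$, or $|H+p_j|\le C_Y|G|<|H|/2$ for some $j$. In the second case $L_j=-1/p_j$ is linear, and $f-L_j=(H+p_j)/(Hp_j)$ with $|H|\le2|p_j|$. So, with $L_0=0$, the function $F=f^{(k)}H^2$ satisfies
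$$|F|\le2C_Y|G|\max_j\Big|\frac{f^{(k)}}{f-L_j}\Big| .$$
Apply the lemma of the logarithmic derivative, in the form which bounds the mean of a small power, to $f$ and to the functions $(f-L_j)/L_j(0)$. For $r'\le r\le r''$ it shows that the mean of $\log^+|F/G|$ on $S(0,r)$ is at most $CK$, where $C$ depends only on $k$. But $D(r)=N(r,F)-N(r,1/F)$, and $F(0)/G(0)$ has a non-zero limit. Jensen's formula for $F$ and $G$, with (\ref{many}), gives $D(r)\ge A'K/20-CK-O(1)$.\eop

Take a sequence $(A_m)$ in which every positive integer occurs on a set of indices of positive density, and let $r_m',r_m''$ correspond to $A_m$. Start from $Y=1+z$. Apply Lemma \ref{block} repeatedly, rescaled to $B(0,4^m)$, with $A=A_m$, with $K\ge\log4^m$, and with $Y$ a Taylor polynomial of the preceding function $H$. If the approximations are close enough, these functions converge to an entire function $H$ with simple zeros, and the strict inequalities persist for $f=1/H$. Thus
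$$D(r)>\tfrac12A_m\log(rT(r,f))\qquad(4^mr_m'\le r\le4^mr_m'').$$
In particular $f$ is transcendental. Since $r_m''/r_m'$ depends only on $A_m$, Theorem \ref{thm2} is proved.\eop

\noindent\textit{Remark.} Theorem \ref{thm2} shows that $C(k,\eta)\to\infty$ as $\eta\to0$, but the precise rate is not determined here. The full theorem of \cite{Y} also includes terms for the ramification of $f$ over finitely many finite values, which have not been considered.

\end{document}
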